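# Heavy traffic analysis of the minimal loss in queueing networks with firm deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, to second order, the smallest long-run loss that any policy can achieve in a queueing network whose customers renege when their end-to-end deadlines pass. Routes may revisit stations, any number of resources may be bottlenecks, and interarrival and service times are general with finite variance. When lead times are of order $D$, the minimal loss is $L_0+\kappa/D+o(1/D)$. Here $L_0$ is the value of a static allocation problem. The constant $\kappa$ is given by a max–min formula involving two convex sets: the optimal prices, and the workloads that can be held without lateness. The result covers critically loaded networks with unknown service times, and networks with known service times, dynamic routing and arbitrary load. The optimum is approached by policies that park each customer at one point of its route and use Earliest-Deadline-First with local deadlines. The formula is evaluated exactly for pooled resources and for exponential stations in series.

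## 1. Introduction

### 1.1. Background and the network model

Packets in a real-time stream and orders with due dates usually need several resources in succession. They lose their value unless the last resource finishes in time. The designer of such a system has two questions: how small can the loss be made, and by what policy?

For a single server, Kruk, Lehoczky, Ramanan and Shreve [13] addressed both. They proved that Earliest-Deadline-First (EDF) minimizes lost work on every sample path, and they derived a loss formula from the convergence of the workload to a doubly reflected Brownian motion. In a network the workload is a vector. A policy must decide where on its route each customer waits, and it must trade lateness at one station against starvation at another.

This paper answers both questions, asymptotically as lead times grow, for networks of arbitrary topology. Deadlines are enforced for each individual customer. The comparison class consists of all nonanticipating policies, which may preempt, idle, reject customers and learn from partial service.

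### 1.2. Prediction formulas

Suppose that lead times are of order $D$ and that capacity is a fixed region shifted by $\gamma/D$. We prove that

$$\text{minimal loss per customer}=L_0+\frac{\kappa}{D}+o\Big(\frac1D\Big),\tag{1.1}$$

where

$$\kappa=\sup_{f:\ \nabla f\in P}\ \min_{x\in\mathcal W}\Big\{\tfrac12\,\Sigma:\nabla^2f(x)-\gamma\cdot\nabla f(x)\Big\}.\tag{1.2}$$

The number $L_0$ is the loss in the static problem, which ignores deadlines and fluctuations. The matrix $\Sigma$ is the covariance of the net input of work, and $P$ is the set of optimal prices of capacity in the static problem. The deadlines enter only through the *storage set* $\mathcal W$. It consists of the mean workloads obtained by parking each customer at some point of its route for its whole lead time.

For one server, $P$ and $\mathcal W$ are intervals and (1.2) is the formula of [13]. For $J$ critically loaded exponential stations in series, with Poisson input and mean lead time $\overline D$, the result is

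$$\text{minimal fraction of lost customers}\sim J/\overline D.\tag{1.3}$$

### 1.3. Related work and outline of paper

The heavy traffic theory of EDF without reneging is developed in [8] for one server and in [14] for acyclic networks. Stability and fluid limits of EDF networks are studied in [6] and [2]. These papers analyze a given policy.

The closest work on optimal control is that of Plambeck, Kumar and Harrison [16], who treat one multiclass server with throughput time constraints that hold asymptotically. Atar and Shifrin [3] add holding costs. They leave the lower bound over general policies open in their discounted model, because a pathwise Little's law need not hold for such policies. Maglaras and Van Mieghem [15] give a fluid approach to networks with lead time constraints, and Ata and Li [1] give a computational method for high-dimensional problems. For multihop packet networks with deadlines, Singh and Kumar [17] optimize under averaged resource constraints, and Tsanikidis and Ghaderi [18] obtain approximation guarantees. We know of no earlier result that identifies the optimal constant for a general network with deadlines.

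Brownian control approximations and discrete review policies are due to Harrison [9, 10]. Convergence of value functions for networks without deadlines is proved in [7]. Formulas of the type (1.2) occur in singular ergodic control; see Hynd [11]. Releasing the tasks of a customer on a timetable is a known device in real-time systems [5]. The new ingredients here are the storage set, an averaged Little's law that confines every good policy to it, and timetables that steer the workload anywhere in its interior.

Section 2 gives the model and Section 3 the main results. Section 4 studies two reference problems. Sections 5 and 6 prove the lower and upper bounds, and Section 7 evaluates $\kappa$.

## 2. The model, assumptions and notation

### 2.1. Notation

For a compact convex set $Q$, put $H_Q(z)=\max_{q\in Q}q\cdot z$. For matrices, $A:B=\operatorname{tr}(A^{T}B)$. Inequalities between vectors are coordinatewise. The letter $C$ denotes a constant whose value may change from line to line.

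### 2.2. The network

There are $J$ queues, which are empty at time $S_0=0$. Customer $i$ arrives at time $S_i=u_1+\dots+u_i$. The $u_i$ are i.i.d. and strictly positive, with mean one and finite variance. The customers carry i.i.d. data $\omega_i$ in a standard Borel space, independent of the arrival times. The data consist of the following, with an arbitrary joint law:

- a label, such as a class or an estimate of the service times;
- a number $\ell\in[\ell_*,\ell^*]$, where $0<\ell_*\le\ell^*<\infty$;
- at most $K$ routes, each a sequence of at most $K$ tasks, where a task specifies a queue and a positive size.

The deadline of customer $i$ is $S_i+D\ell_i$. A *position* is a pair $(o,a)$ consisting of a route and an amount of service attained along it. The vector $s(o,a)\in\mathbb R_+^J$ records how much of this service was given at each queue. A customer whose position at its deadline is $(o,a)$ pays a penalty $c(o,a)\ge0$, a Borel function of $(\omega,o,a)$. We assume that the penalty and the total size of every route are bounded by $G=G(\omega)\ge1$, with $\mathbb EG^2<\infty$.

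Capacity is described by a vector $\gamma\in\mathbb R^J$ and a closed convex set $\mathcal C\subset\mathbb R^J$ with $\mathcal C-\mathbb R_+^J\subset\mathcal C$. The vector of service rates must lie in $\mathcal C+\gamma/D$. Separate stations correspond to $\mathcal C=\{r:r_j\le\mu_j\text{ for all }j\}$. Other choices describe flexible servers, shared links and switches with time sharing.

### 2.3. Information and policies

We treat two models of what is observed.

**Model U (unknown service times).** Each customer has one route. Its *history* at attained service $a$ consists of its label, $\ell$, and, for every $b\le a$, the number and queue of the task in progress after $b$ units of service, or the fact that none remains. Let $v$ be its total work vector and $y(a)=v-s(a)$ its unfinished work. We assume that $\mathbb Ev\in\mathcal C$, that $c=0$ on completion, and that $c(a)\ge c_0\min(1,|y(a)|)$ for some $c_0>0$. Lost work and lost customers are both penalties of this kind.

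**Model K (known service times).** The history at every position is the whole of $\omega$. The penalty is lower semicontinuous in $a$. There is no restriction on the load.

A *policy* gives customer $i$ a route $o_i$ and a nondecreasing, absolutely continuous attained service $a_i(t)$, which is zero before the arrival and constant after the deadline. These are Borel functions of the primitives and of an independent random seed. With $s_i(t)=s(o_i,a_i(t))$, we require

$$r(t):=\sum_i\dot s_i(t)\in\mathcal C+\gamma/D\quad\text{for a.e. }t.$$

Policies must be nonanticipating in the following sense. Fix $t$ and a realization. Suppose a second realization has the same seed and the same arrival times in $[0,t]$, and each of these customers has the same history at the position it occupies at time $t$ in the first realization. Then the paths $s_i(\cdot)$ agree on $[0,t]$.

Let $c_i$ be the penalty paid by customer $i$. The *loss* of a policy is $\liminf_n n^{-1}\sum_{i\le n}\mathbb Ec_i$, and $L_D$ is the infimum of the loss over all policies.

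### 2.4. The static problem

A *rule* is a Borel choice of position $\tau(\omega)$ such that $\tau(\omega')=\tau(\omega)$ whenever $\omega'$ has the same history as $\omega$ at $\tau(\omega)$. A function of $\omega$ with this invariance is said to be *determined at* $\tau$. In Model U a rule is a stopping rule. In Model K every Borel choice is a rule.

A *programme* $\varphi$ consists of a rate vector $r(\varphi)\in\mathcal C$ and a finite mixture of pairs of rules $(\sigma,\tau)$ that use the same route, with $\sigma$ no further along than $\tau$. The customer is to be parked at $\sigma$ and served up to $\tau$. With expectations including the mixture, put

$$c(\varphi)=\mathbb Ec(\tau),\qquad d(\varphi)=\mathbb Es(\tau)-r(\varphi),\qquad w(\varphi)=\mathbb E\big[\ell\,(s(\tau)-s(\sigma))\big].$$

Programmes are mixed by mixing their rules and averaging their rates. Infinite mixtures add nothing, because the mean of a bounded random vector is a finite convex combination of its values.

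Let $L_0=\inf\{c(\varphi):d(\varphi)=0\}$, and call the minimizers *nominal*. We assume that some nominal programme $\varphi_0$ uses every queue, that is, $\rho:=r(\varphi_0)$ has positive coordinates. Let $\bar v(\omega)$ and $\bar c(\omega)$ be the means of $s(\tau)$ and $c(\tau)$ over its mixture. In Model U we take $\varphi_0$ to complete every customer, so that $\bar v=v$ and $L_0=0$. Define

$$\begin{aligned}
P&=\{p:\ c(\varphi)+p\cdot d(\varphi)\ge L_0\text{ for every programme }\varphi\},\\
\mathcal W&=\text{closure of }\{w(\varphi):\varphi\text{ nominal}\},\\
\Sigma&=\operatorname{Cov}(\bar v(\omega_1)-\rho u_1).
\end{aligned}$$

In Model U, $\mathcal W$ is the closed convex hull of the vectors $\mathbb E[\ell y(\sigma)]$. The set $P$ then consists of the outward normals $p$ to $\mathcal C$ at $\rho$ that satisfy $p\cdot\mathbb Ey(\tau)\le\mathbb Ec(\tau)$ for every rule $\tau$.

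## 3. Main results

Put $\mathcal Lf=\frac12\Sigma:\nabla^2f-\gamma\cdot\nabla f$ and

$$\kappa=\sup\Big\{\min_{\mathcal W}\mathcal Lf:\ f\in C^2(\mathbb R^J),\ \nabla f(x)\in P\text{ for all }x\in\mathcal W\Big\}.$$

**Theorem 3.1.** *In both models $\kappa$ is finite, and*

$$\lim_{D\to\infty}D\,(L_D-L_0)=\kappa .$$

The limit follows from two propositions.

**Proposition 3.2.** *$\liminf_{D\to\infty}D(L_D-L_0)\ge\kappa$.*

**Proposition 3.3.** *For every $\varepsilon>0$, the parameters of the timetable policy of Section 6 can be chosen so that its long-run average penalty exists and is at most $L_0+(\kappa+\varepsilon)/D$ for all large $D$.*

The next three results evaluate or bound $\kappa$.

**Corollary 3.4 (Pooled resources).** *Suppose $P$ is the segment from $p$ to $p+q$ and $\varsigma^2:=q\cdot\Sigma q>0$. Let $\mu=q\cdot\gamma$, and let $b$ be the length of the interval $q\cdot\mathcal W$. Then*

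$$\kappa=-p\cdot\gamma+\frac{\mu}{e^{2\mu b/\varsigma^2}-1},$$

*where the fraction equals $\varsigma^2/(2b)$ if $\mu=0$.*

For one critically loaded server with mean service time one, independent lead times and lost work as the penalty, $P=[0,1]$ and $b=\mathbb E\ell$. This gives the expression in Lemma 7.1 of [13].

Let $\Pi$ be the orthogonal projection onto the span of $P-P$, and let $k$ be the dimension of this span.

**Corollary 3.5 (Several bottlenecks).** *Let $\gamma=0$. Then $\kappa>0$ if and only if $\Pi\Sigma\Pi\ne0$. If $k\ge1$ and $B$ is any matrix with $B+B^T=2\Sigma$, then*

$$\frac k2\left(\frac{\det(\Pi\Sigma\Pi)\,\operatorname{vol}(P)}{\operatorname{vol}(\Pi\mathcal W)}\right)^{1/k}\le\kappa\le\frac1{2\operatorname{vol}(\mathcal W)}\int_{\partial\mathcal W}H_P(B\mathbf n)\,dS .$$

*Here $\mathbf n$ is the outward unit normal, and the determinant and volumes on the left are $k$-dimensional.*

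**Corollary 3.6 (Stations in series).** *Consider Model U with Poisson arrivals and $J$ stations of unit speed in series. Suppose that there is no label, that the service times are independent exponentials of mean one, independent of $\ell$, and that each lost customer costs one. Then $DL_D\to J/\mathbb E\ell$.*

**Remark 3.7.** The bounds on $\ell$ are those assumed in [13]. The theorem does not cover unknown service times combined with dynamic routing or overload. When $\kappa=0$, it does not identify the order of $L_D-L_0$.

## 4. The reference problems

### 4.1. Prices and storage

**Lemma 4.1.**

(i) *$P$ is nonempty, compact and convex, and $p\cdot r\le p\cdot\rho$ for all $p\in P$ and $r\in\mathcal C$. For every $z\in\mathbb R^J$ and $\delta>0$ there are $\alpha>0$ and a programme $\chi$ with*

$$\alpha\,d(\chi)=-z,\qquad \alpha\,(c(\chi)-L_0)\le H_P(z)+\delta.\tag{4.1}$$

(ii) *$\mathcal W$ is compact and convex, with nonempty interior.*

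(iii) *If $\tau$ is a rule and $p(\omega)$ is a $P$-valued Borel function determined at $\tau$, then*

$$\mathbb E\big[p\cdot(\bar v-s(\tau))\big]\le\mathbb Ec(\tau)-L_0 .$$

*Proof.* (i) The function $\Phi(d)=\inf\{c(\varphi):d(\varphi)=d\}$ is convex and nonnegative. It is finite near $0$, because serving nobody gives every $d\ge-\rho$. Thus $P=-\partial\Phi(0)$ is nonempty, compact and convex. The derivative of $\Phi$ at $0$ in the direction $-z$ is $H_P(z)$, which gives (4.1). Using the rules of $\varphi_0$ with rate $r$ in the definition of $P$ gives $p\cdot(\rho-r)\ge0$.

(ii) Boundedness and convexity are clear. In $\varphi_0$, replace $\sigma$ by the start of the first task at queue $j$, and then by the end of that task. In each case use $\tau$ instead if it comes earlier or there is no such task. Both programmes are nominal. Since $\rho_j>0$, their storage vectors differ by a positive multiple of the unit vector $e_j$. This holds for every $j$.

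(iii) Let $B$ be an event determined at $\tau$. Following $\tau$ on $B$ and $\varphi_0$ off $B$, with rate $\rho$, defines a programme. Hence, for constant $p\in P$,

$$\mathbb E\big[c(\tau)-\bar c-p\cdot(\bar v-s(\tau));\,B\big]\ge0.\tag{4.2}$$

Sum over a finite partition and approximate $p(\omega)$ uniformly by simple functions. ∎

Fix $p_0$ in the relative interior of $P$. Then $p_0+q\in P$ for all sufficiently small $q$ in the range of $\Pi$. Consequently, for any vector $y$ and number $b$,

$$p\cdot y\le b\ \text{ for all }p\in P\quad\Longrightarrow\quad|\Pi y|\le C(b-p_0\cdot y).\tag{4.3}$$

Define

$$\operatorname{dev}(\varphi)=\mathbb E|\Pi(\bar v-s(\tau))|^2,\qquad \operatorname{gap}(\varphi)=\big[c(\varphi)-L_0+p_0\cdot d(\varphi)\big]+|d(\varphi)| .$$

The bracket is nonnegative by the definition of $P$.

**Lemma 4.2.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that every programme satisfies*

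$$\operatorname{dist}(w(\varphi),\mathcal W)+\operatorname{dev}(\varphi)\le\varepsilon+C_\varepsilon\operatorname{gap}(\varphi).$$

*In particular, $\operatorname{dev}(\varphi)=0$ for nominal $\varphi$.*

*Proof.* The left side is bounded, so it suffices to show that it tends to zero along any sequence with $\operatorname{gap}(\varphi_n)\to0$. Along such a sequence $d(\varphi_n)\to0$ and $c(\varphi_n)\to L_0$.

In Model U, the lower bound on the penalty gives $\mathbb E\min(1,|y(\tau)|)\to0$. Since $|y(\tau)|\le G$, we get $\mathbb E|y(\tau)|^2\to0$. Replacing $\tau$ by completion and the rate by $\rho$ gives a nominal programme and changes $w$ by at most $\ell^*\mathbb E|y(\tau)|$.

In Model K, the event $B$ in (4.2) is arbitrary. Thus almost surely $p\cdot(\bar v-s(\tau))\le c(\tau)-\bar c$ for all $p\in P$. By (4.3) and Lemma 4.1(i),

$$\mathbb E|\Pi(\bar v-s(\tau))|\le C\operatorname{gap}(\varphi_n)\to0.$$

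Domination by $2G$ gives $\operatorname{dev}(\varphi_n)\to0$.

For the storage vectors we use Aumann's theorem [4, Theorem 4]: on an atomless standard probability space, the integrals of the measurable selections of an integrably bounded, closed-valued correspondence into Euclidean space form a compact set. Adjoin a uniform random variable to $\omega$, and apply the theorem to the set of vectors

$$\big(o,\ a',\ a,\ c',\ s(o,a),\ \ell[s(o,a)-s(o,a')]\big),\qquad a'\le a,\quad c(o,a)\le c'\le G.$$

This set is closed by lower semicontinuity. Since $\mathcal C$ is also closed, every limit point of $w(\varphi_n)$ is the storage vector of a programme with $d=0$ and $c\le L_0$. It therefore lies in $\mathcal W$. ∎

### 4.2. The Brownian storage problem

Put $P_0=P-p_0$, $H_0=H_{P_0}\ge0$ and $\kappa_0=\kappa+p_0\cdot\gamma$. Thus $\kappa_0\ge0$ is the value of (1.2) with $P_0$ in place of $P$. It is finite, because the divergence theorem bounds $\int_{\mathcal W}\mathcal Lf$ in terms of $\sup_{\mathcal W}|\nabla f|$.

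Call a function $g$ *admissible* if $g(x)-g(x')\le H_0(x-x')$ on its domain. Such a function is Lipschitz and depends only on $\Pi x$. A smooth function on a convex set with nonempty interior is admissible exactly when its gradient lies in $P_0$.

Fix an interior point $x_*$ of $\mathcal W$. For $0<\theta\le1$, put

$$\mathcal W_\theta=x_*+\theta(\mathcal W-x_*),\qquad\kappa_\theta=\frac{\kappa_0+(1-\theta)H_0(\gamma)}{\theta}.$$

**Lemma 4.3.** *Let $g$ be admissible on $\mathcal W_\theta$, with $\mathcal Lg\ge\kappa'$ as a distribution in the interior. For $0<\theta'<\theta$ there is a smooth admissible $f$ on $\mathbb R^J$, with bounded derivatives of every positive order, such that*

$$\mathcal Lf\ge\theta'\kappa'-(1-\theta')H_0(\gamma)\quad\text{on }\mathcal W.$$

*In particular, $\kappa'\le\kappa_\theta$.*

*Proof.* Extend $g$ admissibly to $\mathbb R^J$ by $x\mapsto\min_{x'\in\mathcal W_\theta}[g(x')+H_0(x-x')]$. Convolve with a smooth probability density of small support. The result $\tilde g$ is admissible and satisfies $\mathcal L\tilde g\ge\kappa'$ on $\mathcal W_{\theta'}$. Put $f(x)=\tilde g(x_*+\theta'(x-x_*))/\theta'$. Then $\mathcal Lf(x)$ is the value of $\theta'\mathcal L\tilde g-(1-\theta')\gamma\cdot\nabla\tilde g$ at $x_*+\theta'(x-x_*)$. This proves the first claim, and the second follows as $\theta'\uparrow\theta$. ∎

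Let $X$ be a Brownian motion started at zero, with drift $-\gamma$ and covariance $\Sigma$. For $0<h\le1$, define $V_0=0$ and

$$\overline V_n(x)=\mathbb EV_n(x+X_h),\qquad V_{n+1}(x)=\min_{x'\in\mathcal W_\theta}\big[H_0(x-x')+\overline V_n(x')\big].\tag{4.4}$$

This is the problem of returning $X$ to $\mathcal W_\theta$ at intervals of length $h$, when removing $z$ costs $H_0(z)$.

**Lemma 4.4.** *Each $V_n$ is admissible, and $\overline V_n(x_*)\le nh\kappa_\theta+C$, where $C$ does not depend on $n$, $h$ or $\theta$.*

*Proof.* Admissibility follows from the subadditivity of $H_0$. For $n\ge1$, put

$$g_0=\frac1n\sum_{j<n}V_j,\qquad g(x)=\frac1h\int_0^h\mathbb Eg_0(x+X_t)\,dt.$$

Then $g$ is admissible. Itô's formula, applied to mollifications of $g_0$, gives $h\mathcal Lg=\mathbb Eg_0(\cdot+X_h)-g_0$ as distributions. On $\mathcal W_\theta$ we have $\overline V_j\ge V_{j+1}$, so $\mathcal Lg\ge V_n/(nh)$ there. Lemma 4.3 yields $\min_{\mathcal W_\theta}V_n\le nh\kappa_\theta$. The claim follows because the $V_n$ have a common Lipschitz constant. ∎

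## 5. The lower bound

Consider policies whose losses $L$ satisfy $L\le L_0+C/D$ along a sequence $D\to\infty$. It suffices to prove Proposition 3.2 for these. For each $D$, choose horizons $N\to\infty$ along which the average penalty tends to $L$. Along these horizons, write

$$\langle Y_n\rangle=\limsup_N\frac1N\sum_{n\le N}\mathbb EY_n .$$

### 5.1. The workload

Let $\mathcal F_n$ be generated by the seed and $(u_i,\omega_i)_{i\le n}$. Let $\mathcal H_i$ be generated by the seed and all primitives except $\omega_i$.

**Lemma 5.1.** *Given $\mathcal H_i$ and $\vartheta\in[0,1]$, the position of customer $i$ at time $S_i+D\ell_i\vartheta$ is a rule as a function of $\omega_i$. If $\tau_i$ is the rule for $\vartheta=1$, then the service paths of all customers are determined at $\tau_i$.*

*Proof.* There is nothing to prove in Model K. In Model U, the history includes $\ell_i$, so the first assertion is nonanticipation at the stated time. If $\omega_i'$ has the same history as $\omega_i$ at $\tau_i$, then it has the same history at $a_i(t)$ for every $t$. Nonanticipation now gives the second assertion. ∎

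Put $\bar v_i=\bar v(\omega_i)$, $G_i=G(\omega_i)$ and $y_i=\bar v_i-s(\tau_i)$. By Lemma 4.1(iii),

$$\mathbb E[p_i\cdot y_i]\le\mathbb Ec_i-L_0\tag{5.1}$$

whenever $p_i$ is $P$-valued and, given $\mathcal H_i$, is determined at $\tau_i$. Define

$$W_n=\sum_{i\le n}\big(\bar v_i-s_i(S_n)\big)\mathbb I_{\{S_n<S_i+D\ell_i\}},\qquad \overline W_n=\sum_{i\le n}G_i\,\mathbb I_{\{S_n-S_i<D\ell^*\}}.$$

Both are $\mathcal F_n$-measurable. We have $|W_n|\le2\overline W_n$, and $\mathbb E\overline W_n\le CD$ by the elementary renewal theorem.

Let $\mathcal E_n$ be the set of customers with deadlines in $(S_{n-1},S_n]$. Then

$$W_n=W_{n-1}+\xi_n+I_n-\sum_{i\in\mathcal E_n}y_i,\tag{5.2}$$

where

$$\xi_n=\bar v_n-(\rho+\gamma/D)u_n,\qquad I_n=(\rho+\gamma/D)u_n-\int_{S_{n-1}}^{S_n}r(t)\,dt .$$

Lemma 4.1(i) gives $p\cdot I_n\ge0$ for all $p\in P$, so $|\Pi I_n|\le Cp_0\cdot I_n$ by (4.3). Sum (5.2) and use (5.1) with $p_i=p_0$. The customers unexpired at $S_N$ contribute $O(D)$ in mean, so

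$$\langle|\Pi I_n|\rangle\le C\big(L-L_0+p_0\cdot\gamma/D\big)\le C/D.\tag{5.3}$$

### 5.2. Confinement to the storage set

**Lemma 5.2.** *As $D\to\infty$,*

$$\langle|\Pi y_i|^2\rangle\to0,\qquad\langle\operatorname{dist}(\Pi W_n/D,\Pi\mathcal W)\rangle\to0.$$

*Proof.* Fix $\Lambda\ge1$ and put $m=\lceil\Lambda D\rceil$. We associate an $\mathcal F_n$-measurable programme $\varphi_n$ with customers $n+1,\dots,n+m$.

Choose $i$ uniformly among these customers, draw the variables generating $\mathcal H_i$ from their conditional law given $\mathcal F_n$, and choose $\vartheta$ uniformly in $[0,1]$. Use the rules of Lemma 5.1 for $\vartheta$ and for $1$ as the pair $(\sigma,\tau)$. Take

$$r(\varphi_n)=\frac1m\,\mathbb E\Big[\int_{S_n}^{S_{n+m}}r(t)\,dt\,\Big|\,\mathcal F_n\Big]-\frac\gamma D .$$

This belongs to $\mathcal C$ by convexity, since $\mathbb E(S_{n+m}-S_n)=m$. By construction,

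$$\langle c(\varphi_n)\rangle=L,\qquad\langle\operatorname{dev}(\varphi_n)\rangle=\langle|\Pi y_i|^2\rangle,$$

and

$$w(\varphi_n)=\frac1{mD}\sum_{i=n+1}^{n+m}\mathbb E\Big[\int(t-S_i)\,ds_i(t)\,\Big|\,\mathcal F_n\Big].\tag{5.4}$$

The service given to these customers differs from the service given during $(S_n,S_{n+m}]$ by at most $\overline W_n+\overline W_{n+m}$. Hence $\mathbb E|d(\varphi_n)|\le C/\Lambda+C/D$, and $\langle\operatorname{gap}(\varphi_n)\rangle$ satisfies a bound of the same form. Lemma 4.2 gives the first assertion, together with

$$\lim_{\Lambda\to\infty}\limsup_{D\to\infty}\langle\operatorname{dist}(w(\varphi_n),\mathcal W)\rangle=0.\tag{5.5}$$

It remains to compare $\Pi w(\varphi_n)$ with $\Pi W_n/D$. By (5.2) and (5.3), uniformly in $1\le l\le m$,

$$\langle|\Pi(W_{n+l}-W_n)|\rangle\le C\sqrt m+Cm/D+m\langle|\Pi y_i|\rangle=o(D)\tag{5.6}$$

for fixed $\Lambda$.

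Let $A_i(t)=\#\{l\ge i:S_l-S_i<t\}$. The total contribution of customer $i$ to $\sum_lW_l$ is

$$A_i(D\ell_i)\,y_i+\int A_i(t-S_i)\,ds_i(t).\tag{5.7}$$

The process $A_i$ is independent of $\omega_i$. The renewal theorem and monotonicity give $\mathbb E\sup_{t\le D\ell^*}|A_i(t)-t|=o(D)$. After projection by $\Pi$, (5.7) therefore differs from $\int(t-S_i)\,ds_i(t)$ by at most $D\ell^*|\Pi y_i|$ plus a term of mean $o(D)$.

Finally, $\sum_{l=1}^mW_{n+l}$ differs from the sum of (5.7) over $n<i\le n+m$ by at most

$$2\overline W_nA_n(D\ell^*)+2\overline W_{n+m}A_{n+m}(D\ell^*).$$

This has mean at most $CD^2$, by independence. Condition on $\mathcal F_n$, divide by $mD$, and use (5.4) and (5.6). We obtain

$$\langle|\Pi W_n/D-\Pi w(\varphi_n)|\rangle\le C/\Lambda+o(1).$$

Together with (5.5), this proves the second assertion. ∎

### 5.3. Proof of Proposition 3.2

Fix $\kappa'<\kappa_0$. Lemma 4.3 with $\theta=1$ provides a smooth admissible $f$ with bounded derivatives and $\mathcal Lf\ge\kappa'$ on $\mathcal W$. Since $\mathcal Lf$ is Lipschitz and depends only on $\Pi x$,

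$$\mathcal Lf(x)\ge\kappa'-C\operatorname{dist}(\Pi x,\Pi\mathcal W).\tag{5.8}$$

Put $F(x)=p_0\cdot x+Df(x/D)$, so that $\nabla F\in P$. We apply the three increments in (5.2) in turn.

First, $\xi_n$ is independent of $\mathcal F_{n-1}$ and has mean $-\gamma/D$. Taylor's formula gives

$$\mathbb E[F(W_{n-1}+\xi_n)\mid\mathcal F_{n-1}]=F(W_{n-1})+\frac{\mathcal Lf(W_{n-1}/D)-p_0\cdot\gamma+o(1)}D .$$

The error is uniform, because $\mathbb E\xi_n\xi_n^T\to\Sigma$ and $\mathbb E[|\xi_n|^2\min(1,|\xi_n|/D)]\to0$.

Second, adding $I_n$ cannot decrease $F$.

Third, subtract the vectors $y_i$, $i\in\mathcal E_n$, in increasing order of $i$. Subtracting $y_i$ decreases $F$ by at most $p_i\cdot y_i+C|\Pi y_i|^2/D$, where

$$p_i=\nabla F\Big(W_n+\sum_{i'\in\mathcal E_n,\ i'>i}y_{i'}\Big).$$

This vector involves only $\ell_i$, the arrival times, and the data and service paths of other customers. By Lemma 5.1 it is determined at $\tau_i$ given $\mathcal H_i$, so (5.1) applies.

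Sum over $n\le N$ and take expectations. The term $F(W_N)-F(0)$ and the customers unexpired at $S_N$ contribute $O(D)$. Dividing by $N$, letting $N\to\infty$ and using (5.8), we find

$$D(L-L_0)\ge\kappa'-p_0\cdot\gamma-C\langle|\Pi y_i|^2\rangle-C\langle\operatorname{dist}(\Pi W_n/D,\Pi\mathcal W)\rangle-o(1).$$

Apply Lemma 5.2 and let $\kappa'\uparrow\kappa_0$. ∎

## 6. The timetable policy

The policy makes the work that has arrived but has not been released follow a solution of (4.4). This leaves only a small backlog of released work, so each released piece is finished quickly.

Fix $\theta\in(0,1)$. In this section $C$ depends only on the model and $\theta$. Estimates are asserted for large $D$, and terms $O(\cdot)$ and $o(\cdot)$ may depend on all the fixed parameters.

### 6.1. Timetables

Choose finitely many nominal programmes such that the convex hull of their storage vectors contains $\mathcal W_\theta$ in its interior. After mixing each with a small amount of $\varphi_0$, we may assume that all their rates are at least $2r_*>0$ in every coordinate.

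Let $0<\eta\le\ell_*/(K+1)$. For a customer following $(\sigma,\tau)$, cut the route up to $\tau$ at $\sigma$ and at the ends of tasks. This gives at most $K+1$ *pieces*. Piece number $b$ receives the offset

$$t_b=\begin{cases}(b-1)\eta,&\text{if it lies before }\sigma,\\ \ell-(K+2-b)\eta,&\text{if it lies after }\sigma.\end{cases}$$

It is *released* $Dt_b$ after the customer arrives and is *due* $D\eta$ later. Each piece is due no later than the release of the next, and the last is due by the deadline.

Let $U(\zeta)$ be the customer's work vector in pieces with offset greater than $\zeta$. For any programme, the vector $w^\eta(\varphi)=\int_0^\infty\mathbb EU(\zeta)\,d\zeta$ is within $(K+1)\eta\,\mathbb EG$ of $w(\varphi)$. We can therefore fix $\eta$ so small that every $x\in\mathcal W_\theta$ equals $w^\eta(\psi(x))$ for some mixture $\psi(x)$ of the chosen programmes.

### 6.2. Definition of the policy

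Fix $T\ge1$, an integer $N\ge3T$ and $\delta\in(0,1)$. Put $h=T/N$ and $m=\lfloor hD^2\rfloor$. The policy runs in cycles of at most $Nm$ customers, and we describe the first cycle. Period $k$, for $0\le k<N$, is the interval $(S_{km},S_{(k+1)m}]$.

At the start of period $k$, the policy has targets $x_k,x_{k+1}\in\mathcal W_\theta$ and a correction $z_k$, specified below. Let $(\alpha_k,\chi_k)$ satisfy (4.1) for $z_k$, and put $\epsilon_k=\alpha_k/(hD)$. Customer $i=km+l$, for $1\le l\le m$, draws its rules from

$$\varphi_i=(1-\epsilon_k)\Big[\Big(1-\frac lm\Big)\psi(x_k)+\frac lm\psi(x_{k+1})\Big]+\epsilon_k\chi_k .$$

Let $\tilde v_i=s(\tau)$ and $\tilde c_i=c(\tau)$ be its planned work and penalty. During $(S_{i-1},S_i]$, each queue serves its released pieces in order of due dates, at the rate given by its coordinate of $r_i=r(\varphi_i)+\gamma/D$.

Let $\mathcal G_n$ be generated by the primitives and draws of the first $n$ customers, and put

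$$Z_n=\sum_{i\le n}(\tilde v_i-r_iu_i).$$

For $i$ in period $k$, (4.1) gives

$$\mathbb E[Z_i-Z_{i-1}\mid\mathcal G_{i-1}]=-\frac{z_k}{hD}-\frac\gamma D,\qquad \mathbb E[\tilde c_i\mid\mathcal G_{i-1}]\le L_0+\frac{H_P(z_k)+\delta}{hD}.\tag{6.1}$$

Let $M$ be the martingale part of $Z$. Choose a Borel map $Q$ with finite range such that $|Q(x)-x|\le\delta(1+|x|^2)$, and define

$$\Delta_k=\frac{M_{(k+1)m}-M_{km}}D-\gamma h,\qquad\widehat\Delta_k=Q(\Delta_k).$$

Set $x_0=x_1=x_2=x_*$ and $z_0=z_1=0$. For $2\le k<N$, let $x_{k+1}$ attain the minimum defining $V_{N-k}(x_k+\widehat\Delta_{k-2})$ in (4.4), and put

$$z_k=x_k+\widehat\Delta_{k-2}-x_{k+1}.\tag{6.2}$$

The targets and corrections take finitely many values, which do not depend on $D$. Thus $\epsilon_k=O(1/D)$. For large $D$ the coordinates of $r_i$ lie in $[r_*,C]$, and

$$\mathbb E|M_n|^2\le Cn,\qquad\mathbb E|\Delta_k-\widehat\Delta_k|\le C\delta.\tag{6.3}$$

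The cycle *fails* at the first time at which a piece is unfinished when due, or a period ends after lasting less than $D\ell^*$. Service then stops. Let $\nu$ be the index of the first arrival at or after the failure, or $\nu=Nm$ if there is no failure by $S_{Nm}$. At time $S_\nu$ the policy abandons all customers present and begins a new cycle.

Until failure, each piece is finished before its successor is released. Its completion reveals the queue and offset of the successor. Moreover, by time $S_{km}$ all customers of period $k-2$ have received their planned work, so $\Delta_{k-2}$ has been observed. The policy is therefore feasible and nonanticipating in both models.

In the analysis, we define all quantities for all $Nm$ customers by the formulas above and release all pieces on schedule. This auxiliary system agrees with the actual one until failure.

### 6.3. The probability of failure

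**Lemma 6.1.** *Let $\xi_i$ be adapted random vectors with $|\xi_i|\le B_i$. Suppose the $B_i$ are identically distributed and square integrable, and $B_i$ is independent of $\mathcal G_{i-1}$. Let $M'$ be the martingale part of the partial sums of the $\xi_i$. For $\varepsilon>0$ and $0<h'\le1$,*

$$\limsup_{D\to\infty}\mathbb P\Big(\max_{\substack{n\le n'\le TD^2\\ n'-n\le h'D^2}}|M'_{n'}-M'_n|>\varepsilon D\Big)\le\beta(h').$$

*Here $\beta$ depends only on $J$, $T$, $\varepsilon$ and the law of $B_1$, and $\beta(h')\to0$ as $h'\to0$. In particular, increments over $O(D)$ indices are uniformly $o(D)$ in probability.*

*Proof.* Split $\xi_i$ according to whether $B_i\le b$, and center both parts. Doob's inequality bounds the contribution of the large part by $CT\varepsilon^{-2}\mathbb E[B_1^2;B_1>b]$. The maximal Azuma–Hoeffding inequality, applied on blocks of length $h'D^2$, bounds that of the other part by $C(T/h')\exp(-\varepsilon^2/(Ch'b^2))$. Take $b=(h')^{-1/4}$. ∎

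Let $A(t)$ be the number of arrivals by time $t$, and let $U_i(\zeta)$ be the function $U$ for customer $i$. The unreleased work at time $t$ is

$$\mathcal U(t)=\sum_{i\le A(t)}U_i\big((t-S_i)/D\big).$$

Put $\bar x_{km+l}=(1-l/m)x_k+(l/m)x_{k+1}$. Let $\overline U_0(\zeta)$ be the mean of $U(\zeta)$ under $\psi(x_*)$, and put

$$Y(t)=\int_{t/D}^\infty\overline U_0(\zeta)\,d\zeta .$$

Each coordinate of $Y$ is nonincreasing, $Y(0)=x_*$, and $Y(t)=0$ for $t\ge D\ell^*$.

**Lemma 6.2.** *As $D\to\infty$,*

$$\sup_{t\le S_{Nm}}\big|\mathcal U(t)/D-\bar x_{A(t)}+Y(t)\big|\to0\quad\text{in probability.}$$

*Proof.* Let $\overline U_i(\zeta)=\mathbb E[U_i(\zeta)\mid\mathcal G_{i-1}]$. This function is nonincreasing, is bounded by $\mathbb EG$, and vanishes for $\zeta\ge\ell^*$. Its integral is $\bar x_i+O(1/D)$. It changes by $O(1/D)$ over $O(D)$ consecutive indices, including across the end of a period.

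Divide $[0,\ell^*]$ into $n_0$ equal cells. Apply Lemma 6.1 to $u_i$ and to $U_i(\zeta)$ at each cell endpoint. The following estimates then hold uniformly in $t$, in probability.

The customers whose scaled ages $(t-S_i)/D$ lie in a given cell have consecutive indices. Their number is $D$ times the length of the cell's intersection with $[0,t/D]$, plus $o(D)$. At either endpoint $\zeta$, the sum of their $U_i(\zeta)$ is this number times $\overline U_{A(t)}(\zeta)$, plus $o(D)$.

By monotonicity, $\mathcal U(t)/D$ lies, up to $o(1)$, between lower and upper step approximations to

$$\int_0^{t/D}\overline U_{A(t)}(\zeta)\,d\zeta .$$

These approximations differ by at most $C/n_0$. For $t\ge D\ell^*$, the integral is $\bar x_{A(t)}+o(1)$. For $t<D\ell^*$, with probability tending to one, $A(t)$ lies in the first period and the integral is $x_*-Y(t)+o(1)$. Let $n_0\to\infty$. ∎

**Lemma 6.3.** *For fixed $\theta$ and $T$,*

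$$\limsup_{D\to\infty}\mathbb P(\text{failure})\le\beta(h)+CN\delta,$$

*where $\beta(h)\to0$ as $h\to0$.*

*Proof.* Interpret $\Delta_k$ and $\widehat\Delta_k$ as zero for $k<0$. For $n=km+l$, equations (6.1) and (6.2) give

$$\frac{Z_n}D=\sum_{j<k}(\Delta_j-z_j)+\frac{M_n-M_{km}}D-\frac lm(\gamma h+z_k)+o(1),$$

$$\bar x_n-x_*=\sum_{j<k}(\widehat\Delta_{j-2}-z_j)+\frac lm(\widehat\Delta_{k-2}-z_k).$$

The corrections cancel on subtraction, leaving

$$\max_{n\le Nm}|Z_n/D-\bar x_n+x_*|\le\Theta+o(1).\tag{6.4}$$

Here the $o(1)$ term is deterministic, and

$$\Theta=\frac3D\max_{k,l}|M_{km+l}-M_{km}|+3|\gamma|h+\sum_k|\Delta_k-\widehat\Delta_k| .$$

Let $R(t)$ be the work released by time $t$ minus the capacity offered by time $t$. It differs from $Z_{A(t)}-\mathcal U(t)$ by at most $C\max_{i\le Nm}u_i$, which is $o(D)$ in probability. By Lemma 6.2 and (6.4),

$$\sup_t|R(t)/D-Y(t)+x_*|\le\Theta+o(1)$$

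with an error that vanishes in probability.

The released backlog at queue $j$ is $\sup_{t'\le t}[R_j(t)-R_j(t'-)]$. Since $Y_j$ is nonincreasing, this is at most $(2\Theta+o(1))D$. Pieces are served in order of release, at rate at least $r_*$. None is overdue if the backlog stays below $\eta r_*D$.

Lemma 6.1, (6.3) and Markov's inequality bound $\mathbb P(\Theta>\eta r_*/3)$ in the stated form. All periods last longer than $D\ell^*$ with probability tending to one. ∎

### 6.4. The cost

**Lemma 6.4.** *We have*

$$\limsup_{D\to\infty}\sum_{k<N}\mathbb EH_0(z_k)\le T\kappa_\theta+C+CN\delta.$$

*Proof.* Put

$$\Delta_k^0=\frac1D\sum_{km<i\le(k+1)m}(\bar v_i-\rho u_i)-\gamma h.$$

By Lemma 4.2, $\Pi\tilde v_i=\Pi\bar v_i$ unless customer $i$ draws from $\chi_k$, which has probability $O(1/D)$. Also $\Pi r_i=\Pi\rho+O(1/D)$. Orthogonality of martingale differences gives $\mathbb E|\Pi(\Delta_k-\Delta_k^0)|^2\to0$.

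The target $x_k$ is $\mathcal G_{(k-2)m}$-measurable and takes finitely many values. The vector $\Delta_{k-2}^0$ is independent of it, and converges in law to $X_h$ with bounded second moments. Since $V_n$ is Lipschitz and depends only on $\Pi x$, for $2\le k<N$ we obtain

$$\begin{aligned}\mathbb EH_0(z_k)+\mathbb E\overline V_{N-k-1}(x_{k+1})&=\mathbb EV_{N-k}(x_k+\widehat\Delta_{k-2})\\&\le\mathbb E\overline V_{N-k}(x_k)+C\delta+o(1).\end{aligned}$$

Sum over $k$ and apply Lemma 4.4. ∎

*Proof of Proposition 3.3.* The index $\nu$ is a bounded stopping time for $(\mathcal G_n)$. Write $H_P(z)=H_0(z)+p_0\cdot z$. Optional stopping in both parts of (6.1), together with $H_0\ge0$, gives

$$\mathbb E\sum_{i\le\nu}(\tilde c_i-L_0)\le D\sum_{k<N}\big(\mathbb EH_0(z_k)+\delta\big)-p_0\cdot\mathbb EZ_\nu-\frac{p_0\cdot\gamma}D\,\mathbb E\nu .\tag{6.5}$$

By (6.3), (6.4) and Doob's inequality, $|\mathbb EZ_\nu|\le CD(\sqrt T+N\delta)$.

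A customer pays $\tilde c_i$ unless its deadline falls at or after the time when service stops. The exceptional customers have consecutive indices $i_0,\dots,\nu$, with $S_{\nu-1}-S_{i_0}\le D\ell^*$. Their total penalty is at most

$$2\max_{i\le Nm}G_i+2\max_{n\le Nm}\Big|\sum_{i\le n}(G_i-u_i\mathbb EG)\Big|+D\ell^*\mathbb EG .$$

This has mean at most $CD\sqrt T$.

The cycles are i.i.d. By the renewal-reward theorem, the average penalty converges to $L=\mathbb E\sum_{i\le\nu}c_i/\mathbb E\nu$. Moreover, $\mathbb E\nu\ge Nm(1-\mathbb P(\text{failure}))$ and $Nm/D^2\to T$. Whenever $\beta(h)+CN\delta<1$, equation (6.5) and Lemmas 6.3 and 6.4 yield

$$\limsup_{D\to\infty}D(L-L_0)\le-p_0\cdot\gamma+\frac{T\kappa_\theta+C\sqrt T+CN\delta}{T\,(1-\beta(h)-CN\delta)} .$$

Let $\delta\to0$, then $N\to\infty$, then $T\to\infty$, and finally $\theta\uparrow1$. The right side tends to $\kappa_0-p_0\cdot\gamma=\kappa$. ∎

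This completes the proof of Theorem 3.1.

## 7. Performance evaluation

### 7.1. Proof of Corollary 3.4

On $\mathcal W$, a test function has the form $p\cdot x+\phi(q\cdot x)$ with $0\le\phi'\le1$. Translate the range of $q\cdot x$ to $[0,b]$, and suppose that $\frac12\varsigma^2\phi''-\mu\phi'\ge\kappa'$ there. Multiplying by $e^{-2\mu t/\varsigma^2}$ and integrating over $t\in[0,b]$ gives

$$\kappa'\le\frac{\mu}{e^{2\mu b/\varsigma^2}-1}.$$

Equality holds for $\phi'(t)=(e^{2\mu t/\varsigma^2}-1)/(e^{2\mu b/\varsigma^2}-1)$. If $\mu=0$, the same argument applies with $\phi'(t)=t/b$. ∎

### 7.2. Proof of Corollary 3.5

If $\Pi\Sigma\Pi=0$, every test function has $\mathcal Lf=0$ on $\mathcal W$. Otherwise $P$ contains a segment whose direction $q$ satisfies $q\cdot\Sigma q>0$, and the test function of Section 7.1 gives $\kappa>0$.

For the upper bound, $\Sigma:\nabla^2f=\operatorname{div}(B^T\nabla f)$. Integrate over $\mathcal W$ and use $\nabla f\cdot B\mathbf n\le H_P(B\mathbf n)$.

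The lower bound follows the mass transport proof of the isoperimetric inequality. By the theorems of Brenier and McCann [19, Theorems 2.12 and 4.8], there is a convex function $\phi$ whose gradient carries the uniform law on $\Pi\mathcal W$ to the uniform law on $P_0$. Its almost everywhere defined Hessian has determinant $\operatorname{vol}(P)/\operatorname{vol}(\Pi\mathcal W)$.

The arithmetic–geometric mean inequality bounds $\mathcal L(\phi\circ\Pi)$ below, almost everywhere, by the stated constant. The singular part of the Hessian of a convex function is nonnegative, so this bound also holds for distributions. The function $\phi\circ\Pi$ is admissible, and Lemma 4.3 with $\theta=1$ completes the proof. ∎

### 7.3. Proof of Corollary 3.6

By the strong Markov property, a customer stopped by a rule at station $j$ has expected unfinished work $e_j+\dots+e_J$. Stopping at the start of each task attains these vectors. Hence

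$$\mathcal W=(\mathbb E\ell)\{0\le x_1\le\dots\le x_J\le1\},\qquad P=\Big\{p\ge0:\sum_jp_j\le1\Big\},\qquad\Sigma=I+\mathbf 1\mathbf 1^T.$$

By scaling, we may take $\mathbb E\ell=1$.

For the upper bound, apply Corollary 3.5 with $B_{ij}=2\,\mathbb I_{\{i\le j\}}$. On every face except $\{x_J=1\}$, the vector $B\mathbf n$ is nonpositive, so $H_P(B\mathbf n)=0$. On that face $H_P(B\mathbf n)=2$. Its area is $J\operatorname{vol}(\mathcal W)$, so $\kappa\le J$.

For the lower bound, we construct a test function from a circular version of the parking problem of Konheim and Weiss [12]. Put $x_0=0$ and $x_{J+1}=1$, and arrange $J+1$ parking spots on a circle. Each car independently starts at spot $j$ with probability $x_j-x_{j-1}$. It takes the first free spot in the cyclic order $j,j-1,\dots$. The set of occupied spots does not depend on the order of the cars.

For $1\le j\le J$, let $p_j(x)$ be the probability that $J$ cars leave spot $j+1$ free. Then $p$ is a polynomial map, and $p(x)\in P$ on $\mathcal W$. For $a\ne b$, let $\pi_{ab}$ be the probability that $J-1$ cars leave the pair $\{a,b\}$ free.

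The derivative $\partial_ip_j$ is $J$ times the change in probability when the last car starts at $i$ instead of $i+1$. The outcome changes only if $i+1$ is one of the two free spots. In that case the car takes the other one. Therefore

$$\partial_ip_i=J\sum_{a\ne i+1}\pi_{a,i+1},\qquad\partial_ip_j=-J\pi_{i+1,j+1}\quad(i\ne j).$$

The Jacobian is symmetric, so $p=\nabla f$ for a polynomial $f$. Also $\sum_j\partial_ip_j=J\pi_{1,i+1}$. It follows that

$$\Sigma:\nabla^2f=\sum_i\partial_ip_i+\sum_{i,j}\partial_ip_j=J\sum_{b=1}^{J+1}\mathbb P(J-1\text{ cars leave }b\text{ free})=2J .$$

Thus $\mathcal Lf=J$ and $\kappa=J$, which proves Corollary 3.6 and (1.3). ∎
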